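\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\nabla}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title[Unique continuation at boundaries of any codimension]{Strong unique continuation at $C^{1,\alpha}$ boundaries of any codimension}
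\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove strong unique continuation at the boundary for the weighted equation
\[
-\div(\dist_\Gamma^a\,A\D u)=0,
\]
where $\Gamma$ is a manifold of any codimension carrying a homogeneous Dirichlet, conormal or Robin condition. The manifold need only be $C^{1,\alpha}$ for some $\alpha>0$, and the coefficients may be merely H\"older continuous at $\Gamma$. We obtain doubling estimates with optimal dependence on the frequency, a nonzero homogeneous blow-up at every boundary point, and measure bounds for nodal and singular sets up to $\Gamma$.

In codimension one, this covers the Neumann problem in $C^{1,\alpha}$ domains of every dimension, and fractional Schr\"odinger operators of every order below two with subcritical $L^p$ potentials. The proof uses a Carleman weight with a narrow convex valley along $\Gamma$.
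\end{abstract}

\maketitle

\section{Introduction}

Fix integers $1\le n<d$, put $k:=d-n$ and write $z=(x,y)\in\R^k\times\R^n$. The boundary is $\Sigma_0:=\{y=0\}$. The domain is $\Omega:=\R^d\setminus\Sigma_0$ if $n\ge2$, and $\Omega:=\{y>0\}$ if $n=1$. For $a\in\R$ we set $s:=2-a-n$. We consider the equation
\begin{equation}\label{eq:1}
-\div(|y|^aA\D u)=0\quad\text{in }B_1\cap\Omega,
\end{equation}
with one of the following conditions on $\Sigma_0$:
\begin{itemize}
\item[(D)] $a+n<2$ and $u=0$;
\item[(N)] $a+n>0$ and the conormal flux of $u$ is $Vu$.
\end{itemize}
The real potential $V$ is zero except, possibly, in case (N) with $a+n<2$. The weak formulation is
\begin{equation}\label{eq:form}
\fa(u,\phi):=\int_\Omega|y|^aA\D u\cdot\D\phi\,dz+\int_{\Sigma_0}Vu\phi\,dx=0,
\end{equation}
and the boundary condition determines the test space (see Definition \ref{def:sol}). The matrix $A$ is symmetric and, for some $\alpha\in(0,1)$,
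\begin{equation}\label{eq:A}
\lambda I\le A\le\Lambda I,\qquad [A]_{C^{0,\alpha}}\le L,\qquad |\D A|\le L|y|^{\alpha-1}\quad\text{in }B_1\cap\Omega .
\end{equation}
When a potential is present, we assume that
\begin{equation}\label{eq:V}
\|V\|_{L^p(\Sigma_0)}\le L,\qquad p>\max\{1,k/s\},\qquad \alpha\le s-k/p .
\end{equation}
The last inequality can always be arranged by lowering $\alpha$. Lipschitz matrices satisfy \eqref{eq:A}, and so do the matrices obtained from them by suitably flattening a $C^{1,\alpha}$ manifold. The bound on $\D A$ cannot be dropped: for $d\ge3$, unique continuation fails for H\"older coefficients even in the interior \cite{Pli63}.

For $n\ge2$ and $a+n\in(0,2)$, Fioravanti \cite{Fio24} proved H\"older and Schauder estimates up to $\Sigma_0$ for the Dirichlet problem. Cora, Fioravanti and Vita \cite{CFV25a,CFV25b} treated conormal conditions. The case $a+n=1$ belongs to the elliptic theory of David, Feneuil and Mayboroda \cite{DFM21,DFM19}. Regularity estimates of this kind bound the growth of a solution from above. We address the opposite question: \emph{can a nonzero solution vanish to infinite order at a boundary point?} A negative answer is what makes a blow-up analysis possible at every point, and so it is the starting point for the study of nodal and singular sets.

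\medskip

The usual tool is Almgren's frequency, whose monotonicity calls for Lipschitz coefficients \cite{GL86}. After flattening, this corresponds to a $C^{1,1}$ boundary. For the classical Dirichlet problem ($n=1$, $a=0$) the boundary term in the Rellich identity has a sign. This allowed Adolfsson and Escauriaza \cite{AE97} to treat $C^{1,\mathrm{Dini}}$ domains; see also Kenig and Zhao \cite{KZ22} for singular sets, and Tolsa \cite{Tol23} for an almost everywhere result in flat Lipschitz domains.

No such sign is available in the other cases. In higher codimension the complement of a curved manifold is not star-shaped. The singular set estimates of Engelstein, Jeznach and Sire \cite{EJS25} for $a+n=1$, which are the closest earlier results, apply to $C^{1,1}$ graphs. For smooth edge structures see Mazzeo \cite{Maz91}, and for flat weights in codimension one see \cite{STT20}. Even for the Neumann problem for the Laplacian, the theorem of \cite{AE97} requires a $C^{1,1}$ boundary, as does the result on Robin conditions in \cite{Li}. To our knowledge, $C^{1,\alpha}$ boundaries have been reached only in the plane \cite{CZZ}.

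A similar threshold appears for potentials. Strong unique continuation for $(-\Delta)^\sigma+V$ was proved in \cite{FF14,Rul15} under differentiability assumptions on $V$. The results for merely bounded $V$ in \cite{Rul15,GRSU20} require $\sigma\ge1/4$; for the weak property see \cite{Seo15}.

\subsection*{Main results}

We show that H\"older regularity at the boundary is enough in all these problems. Constants depending only on $d,n,a,\alpha,p,\lambda,\Lambda,L$ are called \emph{structural}, and volume integrals are always restricted to $\Omega$.

\begin{teo}\label{teo:doubling}
Assume \eqref{eq:A} and \eqref{eq:V}. Let $u\not\equiv0$ be a weak solution to \eqref{eq:1}, with condition \textup{(D)} or \textup{(N)}, such that
\[
\cN:=1+\log\frac{\int_{B_1}|y|^au^2}{\int_{B_{1/2}}|y|^au^2}<\infty .
\]
Then there is a structural constant $c$ such that, for all $z_0\in\Sigma_0\cap B_{1/2}$ and $0<r\le1/4$,
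\begin{equation}\label{eq:doubling}
\int_{B_{2r}(z_0)}|y|^au^2\le e^{c\cN}\int_{B_r(z_0)}|y|^au^2 .
\end{equation}
In particular, $u$ vanishes at $z_0$ to order at most $c\cN$.
\end{teo}

Homogeneous solutions of large degree show that the linear dependence on $\cN$ is optimal. The next two theorems describe the local structure of $u$.

\begin{teo}\label{teo:tangent}
Let $u$ and $z_0$ be as in Theorem \ref{teo:doubling}. There are $\gamma\ge0$, $\nu>0$ and a nonzero $\gamma$-homogeneous solution $P$ of the same problem, with constant matrix $A(z_0)$ and $V=0$, such that
\[
\int_{B_r}|y|^a|u(z_0+z)-P(z)|^2\,dz=O\big(r^{d+a+2\gamma+\nu}\big)\quad\text{as }r\to0 .
\]
\end{teo}

\begin{teo}\label{teo:sets}
Let $u$ be as in Theorem \ref{teo:doubling}, and set $\cZ_1:=\{u=0\}\cap\Omega$ and $\cZ_2:=\{u=|\D u|=0\}\cap\Omega$. If $m\in\{1,2\}$ and $m\le n$, then
\[
\mathcal H^{d-m}(\cZ_m\cap B_{1/4})\le C,
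\]
where $C$ depends only on the structural data and on an upper bound for $\cN$.
\end{teo}

Now let $\Gamma=\{y=\Phi(x)\}$, where $\Phi(0)=0$ and $\|\Phi\|_{C^{1,\alpha}}\le L$, and put $\delta:=\dist_\Gamma$. The \emph{curved problem} is obtained by replacing $|y|$, $\Sigma_0$ and $dx$ with $\delta$, $\Gamma$ and surface measure in \eqref{eq:1}--\eqref{eq:V}. If $n=1$, it is posed above the graph.

\begin{cor}\label{cor:curved}
There is a structural $R>0$ with the following property. Let $u$ solve the curved problem in $B_1$, with $u\not\equiv0$ in $B_R$ and $\cN:=1+\log(\int_{B_1}\delta^au^2/\int_{B_R}\delta^au^2)<\infty$. Then \eqref{eq:doubling} holds with the weight $\delta^a$, for $z_0\in\Gamma\cap B_R$ and $r\le R$. The bounds of Theorem \ref{teo:sets} hold in $B_R$, and Theorem \ref{teo:tangent} holds after a $C^{1,\alpha}$ flattening of $\Gamma$.
\end{cor}

The regularized distances of \cite{DFM19} are also allowed, see Remark \ref{rem:DFM}. In codimension one we obtain statements on the trace alone. We say that $f$ vanishes to infinite order at a point if its $L^2$ norm on the ball of radius $r$ about that point is $O(r^j)$ for every $j$.

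\begin{cor}\label{cor:trace}
\textup{(i)} Let $u$ solve the curved problem with $n=1$, $|a|<1$ and condition \textup{(N)}. If the trace of $u$ vanishes to infinite order at a point of $\Gamma\cap B_R$, or on a subset of $\Gamma\cap B_R$ of positive measure, then $u\equiv0$ in $B_R$.

\textup{(ii)} Let $\sigma\in(0,1)$ and let $f\in H^\sigma(\R^k)$ solve $(-\Delta)^\sigma f+Vf=0$ in an open set $O$, where $V\in L^p(O)$ and $p>\max\{1,k/(2\sigma)\}$. If $f$ vanishes to infinite order at a point of $O$, or on a subset of $O$ of positive measure, then $f\equiv0$.
\end{cor}

For $a=0$, part (i) is the Neumann and Robin problem in $C^{1,\alpha}$ domains. We do not reach $C^1$ or Lipschitz manifolds, nor the critical exponent $p=k/s$.

\medskip

We now describe the proof. For the weight $e^{\tau\varphi}$ with $\varphi\approx-\log|z|$, a Carleman estimate can absorb only a bounded gradient of $A$. We add to $\varphi$ a small multiple of $|y|^{1+\beta}$, rounded off at a scale $h\approx\tau^{-1/(1+\beta)}$. The slope of this valley is small, so the three balls inequality loses almost nothing. Its contribution to the commutator, however, is of order
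\[
(\text{slope})^2\times(\text{curvature})\approx|y|^{3\beta-1},
\]
which matches $|\D A|$ when $\beta=\alpha/3$. At the bottom of the valley the slope vanishes, and the same gain is recovered from the uncertainty principle. There the conjugated operator is so close to elliptic that a H\"older error in divergence form can be absorbed, and so can the potential. This controls large frequencies. Frequencies that are small compared with a negative power of the scale are controlled by gaps in the spectrum of the model problem.

Some ingredients have well known antecedents. Convexified logarithmic weights are used by Koch and Tataru \cite{KT01}, weights that bend at an interface by Le Rousseau and Lerner \cite{LL13}, and frequency dependent mollification of coefficients by Colombini, De Giorgi and Spagnolo \cite{CDS79}. The proof of Theorem \ref{teo:sets} uses frequency pinching, as in \cite{NV17,EJS25}.

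\subsection*{Structure of the paper}

Section \ref{s:setting} introduces the function spaces and the model problem. Section \ref{s:carleman} contains the Carleman estimate and the resulting three balls inequality. Theorem \ref{teo:doubling} is proved in Section \ref{s:doubling}, and Theorems \ref{teo:tangent} and \ref{teo:sets} in Section \ref{s:blowup}. The corollaries are proved in Section \ref{s:curved}.

\section{Functional setting and preliminary results}\label{s:setting}

The letter $c$ and the symbol $O(\cdot)$ refer to structural constants, unless stated otherwise. We write $d_a:=d+a$.

\subsection{Weighted Sobolev spaces}

Let $X$ be the closure, in the norm $(\int|y|^a(v^2+|\D v|^2))^{1/2}$, of the Lipschitz functions with compact support in $\Omega$ in case (D), and in $\overline\Omega$ in case (N). This space is stable under multiplication by bounded Lipschitz functions, and under bi-Lipschitz changes of variables preserving $\Omega$ and $\Sigma_0$. For an open set $O\subset\R^d$, let $X_0(O)$ be the closure of the elements of $X$ with compact support in $O$.

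\begin{lem}\label{lem:basic}
For $v\in X$ and $0<\ell\le1$,
\begin{align}
\int_{\{|y|<\ell\}}|y|^av^2&\le c\int_{\{\ell<|y|<2\ell\}}|y|^av^2+c\,\ell^2\int_{\{|y|<2\ell\}}|y|^a|\D_yv|^2,\label{eq:layer}\\
\int_{\Sigma_0}|V|v^2&\le c\,\|V\|_{L^p}\,\ell^\alpha\int|y|^a\big(|\D v|^2+\ell^{-2}v^2\big).\label{eq:trace}
\end{align}
Moreover, $X_0(B_R)$ has a closed subspace of codimension at most $c_R\ell^{-d}$ on which
\begin{equation}\label{eq:rank}
\int|y|^av^2\le c\,\ell^2\int|y|^a|\D v|^2 .
\end{equation}
In particular, $X_0(B_R)$ embeds compactly in $L^2(|y|^a)$.
\end{lem}

\begin{proof}
We may take $v$ Lipschitz. On each ray $t\mapsto(x,t\theta)$ the measure is $t^{1-s}dt$. In case (D), \eqref{eq:layer} follows from the Hardy inequality $\int_0^\ell t^{-1-s}g^2\le c\int_0^\ell t^{1-s}(g')^2$ for $g$ vanishing near $0$. In case (N), apply the Hardy inequality $\int_0^\infty t^{1-s}g^2\le c\int_0^\infty t^{3-s}(g')^2$ to $v$ times a cut-off function in $|y|/\ell$.

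For \eqref{eq:trace} we may assume $s\in(0,2)$. Rescale the inequality $|g(0)|^2\le c\int_0^\infty t^{1-s}(|g'|^2+|g|^2)$ and apply it to the Fourier transform of $v$ in $x$. This bounds the $H^{s/2}(\R^k)$ norm of the trace by $c\|v\|_X$. The H\"older and Sobolev inequalities give \eqref{eq:trace} for $\ell=1$. Scaling gives the general case, with the factor $\ell^{s-k/p}\le\ell^\alpha$.

Finally, cover $B_R\cap\{|y|>\ell\}$ by at most $c_R\ell^{-d}$ balls of radius $\ell/2$ centered in this set, with bounded overlap. The weight is comparable to a constant on each ball. If $v$ has mean zero on all of them, \eqref{eq:rank} follows from the Poincar\'e inequality and \eqref{eq:layer}.
\end{proof}

\subsection{Weak solutions and their rescalings}

\begin{defi}\label{def:sol}
A function $u$ is a weak solution in a ball $B$ if $\eta u\in X$ for all $\eta\in C_c^\infty(B)$, and $\fa(u,\phi)=0$ for all $\phi\in X$ with compact support in $B$.
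\end{defi}

Let $\chi$ be Lipschitz with compact support in $B$. Testing with $\chi\phi$ gives
\begin{equation}\label{eq:cut}
\fa(\chi u,\phi)=\int|y|^a\big(uA\D\chi\cdot\D\phi-\phi A\D u\cdot\D\chi\big).
\end{equation}
Testing with $\chi^2u$ and using \eqref{eq:trace} gives the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\int|y|^a\chi^2|\D u|^2\le c\int|y|^a(|\D\chi|^2+\chi^2)u^2 .
\end{equation}

Inside $\Omega$ the coefficients are locally Lipschitz. We will use the interior three balls inequality for such equations, and the propagation of smallness along chains of balls that follows from it \cite{GL86,ARRV09}. In particular, a solution $u\not\equiv0$ in $B_1$ does not vanish on any open subset of $B_1\cap\Omega$.

Given $z_0\in\Sigma_0\cap B_{1/2}$, let $T=T_{z_0}$ be the upper triangular matrix with positive diagonal such that $TT^t=A(z_0)$. It preserves $\Sigma_0$ and $\Omega$, and it depends continuously on $A(z_0)$. Let $B$ be its lower right $n\times n$ block, and put
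\[
w_0:=|By|^a,\qquad u_{z_0,r}(z):=u(z_0+rTz).
\]

\begin{defi}
We say that $u$ solves an \emph{$\e$-problem} if it is a weak solution in $B_6$, with $w_0$ in place of $|y|^a$, and the data satisfy
\[
A(0)=I,\qquad |A-I|+[A]_{C^{0,\alpha}}\le\e,\qquad|\D A|\le\e|y|^{\alpha-1},\qquad\|V\|_{L^p}\le\e .
\]
The case $A=I$, $V=0$ is the \emph{model problem}. We set
\[
M(r)^2:=r^{-d_a}\int_{B_r}w_0u^2,\qquad N(r):=\log_2\frac{M(2r)}{M(r)}\ge-\frac{d_a}2 .
\]
\end{defi}

By \eqref{eq:A} and \eqref{eq:V}, for small $r$ the function $u_{z_0,r}$ solves an $\e$-problem with $\e=cr^\alpha$. We denote its quantities $M(1)$ and $N(1)$ by $M(z_0,r)$ and $N(z_0,r)$.

\subsection{The model problem}

Let $S:=\partial B_1\cap\Omega$. Consider the form $\int_Sw_0|\D_S\psi|^2$ on the closure of the restrictions to $S$ of the Lipschitz functions defining $X$. Apply Lemma \ref{lem:basic} to products $\eta(|z|)\psi(z/|z|)$. We find that the form has an orthonormal basis of eigenfunctions $\psi_j\in L^2(S,w_0)$, whose eigenvalues satisfy
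\begin{equation}\label{eq:weyl}
\#\{j:\mu_j\le t^2\}\le c\,t^d\qquad(t\ge1).
\end{equation}
By Hardy's inequality, $\mu_j=0$ occurs only in case (N), for the constant eigenfunction. Let $\gamma_j^-\le\gamma_j^+$ be the roots of $\gamma(\gamma+d_a-2)=\mu_j$. Put $\gamma_j:=\gamma_j^+$ if $\mu_j>0$, and $\gamma_j:=0$ otherwise.

\begin{lem}\label{lem:model}
The functions $P_j:=|z|^{\gamma_j}\psi_j(z/|z|)$ solve the model problem. Every solution $U$ of the model problem in $B_R$ has an expansion $U=\sum c_jP_j$, and
\begin{equation}\label{eq:parseval}
M_U(r)^2=\sum_j\frac{c_j^2\,r^{2\gamma_j}}{2\gamma_j+d_a}\qquad(r<R).
\end{equation}
If $U\not\equiv0$ and $2r<R$, then $N_U(r/2)\le N_U(r)$, with equality only if $U$ is homogeneous.
\end{lem}

\begin{proof}
If $\mu_j>0$, then $\gamma_j>0$ and $\gamma_j+d_a-2>0$. Hence $P_j$ has finite energy, and its flux through small spheres tends to zero, so it is a weak solution.

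Conversely, the coefficient of $\psi_j$ in $U(r\,\cdot)$ solves $(r^{d_a-1}g')'=\mu_jr^{d_a-3}g$. If $\mu_j>0$, the solution $r^{\gamma_j^-}$ is excluded because it has infinite energy. If $\mu_j=0$, radial test functions give $g'=0$. The last assertion is the Cauchy--Schwarz inequality in \eqref{eq:parseval}.
\end{proof}

\begin{lem}\label{lem:approx}
If $u$ solves an $\e$-problem with $\e\le1$, there is a solution $U$ of the model problem in $B_3$ such that $M_{u-U}(3)\le c\,\e M_u(4)$.
\end{lem}

\begin{proof}
The Poincar\'e inequality holds in $X_0(B_3)$, by integration along lines parallel to $\Sigma_0$. So there is $\xi\in X_0(B_3)$ such that, for all $\phi\in X_0(B_3)$,
\[
\int w_0\D\xi\cdot\D\phi=\int w_0\D u\cdot\D\phi=\int w_0(I-A)\D u\cdot\D\phi-\int_{\Sigma_0}Vu\phi .
\]
Choose $\phi=\xi$, use \eqref{eq:trace} and \eqref{eq:cacc}, and set $U:=u-\xi$.
\end{proof}

\section{Carleman estimates at high frequencies}\label{s:carleman}

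Given $h\in(0,1]$, we write
\[
\varrho:=\sqrt{|y|^2+h^2},\qquad\cE:=\e\varrho^{\alpha-1},\qquad\Pi(x,y):=(0,y).
\]
On $B_6$ we have $\e\le c\,\cE$.

\subsection{Normal coordinates}

We first replace the coefficients by Lipschitz ones, up to an error supported in a thin layer.

\begin{lem}\label{lem:normal}
Let $u$ solve an $\e$-problem with $\e$ small, and let $h\in(0,1]$. There is a diffeomorphism $\Theta$ of $B_5$ onto a set containing $B_4$, which preserves $\Omega$, fixes $\Sigma_0$ pointwise and satisfies $|D\Theta-I|\le c\e$, with the following property. The function $\hat u:=u\circ\Theta^{-1}$ is a weak solution in $B_4$ for the form
\[
\hat\fa(\hat u,\phi):=\int w(\hat A+E)\D\hat u\cdot\D\phi+\int_{\Sigma_0}V\hat u\phi .
\]
Here $\hat A$ and $E$ are symmetric, $|E|\le c\e h^\alpha$, and $E=0$ for $|y|\ge2h$. The weight $w$ is smooth in $\Omega$ and comparable to $|y|^a$. Moreover,
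\begin{gather}
|\hat A-I|\le c\e,\qquad|\D\hat A|\le c\,\cE,\qquad|(\hat A-I)\Pi|\le c|y|\cE,\label{eq:hatA}\\
\D\log w=(0,\omega)+O(\cE),\qquad\omega\cdot y=a,\qquad|\omega|\le c/|y| .\label{eq:w}
\end{gather}
\end{lem}

\begin{proof}
Let $\eta$ be a mollifier on $\R^k$ supported in the ball of radius $1/10$, and put
\[
\tilde A(x,y):=\int A(x+\varrho x',0)\,\eta(x')\,dx' .
\]
Then $\tilde A$ is smooth, $|\tilde A-I|\le\e$, $|\tilde A-A|\le c\e\varrho^\alpha$, and $|\D^j\tilde A|\le c\e\varrho^{\alpha-j}$ for $j=1,2$. Take a cut-off function $\chi(|y|/h)$ equal to $1$ for $|y|\le h/2$ and to $0$ for $|y|\ge h$. The matrix $A^h:=\chi\tilde A+(1-\chi)A$ satisfies $|\D A^h|\le c\,\cE$. The difference $A-A^h$ is $O(\e h^\alpha)$ and is supported in $\{|y|\le h\}$.

In block notation, define
\[
\Theta(x,y):=\big(x-\tilde A_{xy}\tilde A_{yy}^{-1}y,\ \tilde A_{yy}^{-1/2}y\big).
\]
Then $|D\Theta-I|\le c\e$ and $|D^2\Theta|\le c\,\cE$. Changing variables gives the form $\hat\fa$, with
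\[
\hat A\circ\Theta=D\Theta\,A^hD\Theta^t,\qquad E\circ\Theta=D\Theta\,(A-A^h)D\Theta^t,\qquad w\circ\Theta=\frac{w_0}{\det D\Theta}.
\]
The bounds on $E$ and the first two bounds in \eqref{eq:hatA} follow. On $\Sigma_0$ we have $A^h=\tilde A$, and block multiplication shows that $\hat A_{xy}=0$ and $\hat A_{yy}=I$ there. Integrating $|\D\hat A|\le c\,\cE$ along a ray gives the third bound.

In the new variables $w=J(z)|Q(z)y|^a$, where $J,J^{-1},Q,Q^{-1}$ are bounded and $|\D J|+|\D Q|\le c\,\cE$. Thus \eqref{eq:w} holds with $\omega=aQ^tQy/|Qy|^2$.
\end{proof}

\subsection{The Carleman estimate}

In this subsection we write $A$ for $\hat A$, and we use only \eqref{eq:hatA} and \eqref{eq:w}. We work in the annulus $\cR:=\{1/4<|z|<3\}$ and put $r:=|z|$.

Let $\beta:=\alpha/3$. Given a small $\kappa>0$ and $\tau\ge\kappa^{-3}$, we fix $h\in(0,1]$ by
\begin{equation}\label{eq:h}
\tau\kappa^3h^{1+\beta}=1 .
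\end{equation}
The Carleman weight is
\[
\varphi:=f(r)+\frac{\kappa^2}{1+\beta}\,\varrho^{1+\beta},\qquad f(r):=-\log r+\kappa r .
\]
The curvature of the valley, and the gain that it will produce, are
\[
K:=\kappa^2\varrho^{\beta-1},\qquad G:=\kappa K^3\varrho^2=\kappa^7\varrho^{\alpha-1}.
\]
We will often use the bounds
\begin{equation}\label{eq:sizes}
K\varrho\le c\kappa^2,\qquad K,\ G,\ \varrho^{\alpha-1},\ \varrho^{-1}\le h^{-1}\le\tau,\qquad\tau K\varrho^2\ge\kappa^{-1}.
\end{equation}

Put $|v|_\tau^2:=|\D v|^2+\tau^2v^2$ and $\|v\|_\tau^2:=\int w|v|_\tau^2$. The conjugated form is
\[
\cB(v,\psi):=\int wA\D(e^{-\tau\varphi}v)\cdot\D(e^{\tau\varphi}\psi).
\]
We denote by $\|\cB(v,\cdot)\|_*$ the supremum of $\cB(v,\psi)$ over $\psi\in X_0(\cR)$ with $\|\psi\|_\tau\le1$.

\begin{pro}\label{P:carleman}
There is a structural $\kappa_0>0$ such that, if $\kappa\le\kappa_0$, $\e\le\kappa^8$ and $\tau\ge\kappa^{-3}$, then
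\begin{equation}\label{eq:carleman}
\int wG|v|_\tau^2\le c\,\tau\,\|\cB(v,\cdot)\|_*^2
\end{equation}
for every $v\in X$ with support in $\{1/3\le|z|\le5/2\}$.
\end{pro}

\begin{proof}
Note that $\cE\le\kappa G$. Write $\div_wY:=w^{-1}\div(wY)$, and set
\[
Z:=A\D\varphi,\qquad q:=Z\cdot\D\varphi .
\]
Call a Lipschitz field $Y$ \emph{tangent} if $|\Pi Y|/|y|$ is bounded. For such a field $\div_wY$ is bounded, by \eqref{eq:w}, and
\[
\int w\div_w(v\psi Y)=0\qquad\text{for }v,\psi\in X_0(\cR).
\]
Indeed, for Lipschitz test functions the flux through $\{|y|=t\}$ vanishes for small $t$ in case (D), and it tends to zero like $t^{a+n}$ in case (N). By \eqref{eq:hatA}, $Z$ is tangent. Therefore
\begin{equation}\label{eq:B}
\cB(v,\psi)=\int wA\D v\cdot\D\psi+\int w\psi\big(2\tau Z\cdot\D v+\tau v\div_wZ-\tau^2qv\big).
\end{equation}

In the first four steps we let $v\in X$ have compact support in $\cR$, and we assume that $\cB(v,\psi)=\int wg\psi$ for some $g\in L^2(w)$. We prove that
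\begin{equation}\label{eq:L2}
\int wG|v|_\tau^2\le\frac c\tau\int wg^2 .
\end{equation}
By \eqref{eq:B}, the function $\mathcal Lv:=\div_w(A\D v)$ then belongs to $L^2(w)$.

\step{Step 1. The Rellich identity.}
We claim that
\begin{equation}\label{eq:rellich}
-2\int w\,\mathcal Lv\;Z\cdot\D v=\int w\Big(2\D v\cdot DZ\,A\D v-(\partial_ZA)\D v\cdot\D v-(\div_wZ)A\D v\cdot\D v\Big).
\end{equation}
The function $v$ minimizes $\psi\mapsto\int w(A\D\psi\cdot\D\psi+2\psi\mathcal Lv)$ on $X_0(\cR)$. Cut off $Z$ away from the support of $v$. For small $t$ the map $\mathrm{id}+tZ$ is bi-Lipschitz and preserves $\Omega$ and $\Sigma_0$, so $v_t:=v\circ(\mathrm{id}+tZ)^{-1}$ is a competitor.

After changing variables, the energy of $v_t$ can be differentiated at $t=0$ under the integral sign. This is because $A$ and $Z$ are Lipschitz and, $Z$ being tangent, the $t$-derivative of $\log w(z+tZ(z))$ is bounded. Also, $(v_t-v)/t\rightharpoonup-Z\cdot\D v$ in $L^2(w)$. The vanishing of the first variation is \eqref{eq:rellich}.

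\step{Step 2. The commutator.}
We have $\D\varphi=\D f+K\Pi z$. The Hessian is $D^2\varphi=D^2f+H$, where $H=\Pi H\Pi$ and $\beta K\Pi\le H\le K\Pi$. Since $K|y|\le c$, \eqref{eq:hatA} gives $(A-I)D^2\varphi=O(\cE)$. Consequently
\begin{equation}\label{eq:Z1}
DZ\,A=D^2\varphi+O(\cE),\qquad Z\cdot\D q=2D^2\varphi(\D\varphi,\D\varphi)+O(\cE).
\end{equation}
Also $\Pi Z=(K+f'/r)\Pi z+O(|y|\cE)$, so by \eqref{eq:w}
\begin{equation}\label{eq:Z2}
\div_wZ=\Delta\varphi+a(K+f'/r)+O(\cE).
\end{equation}
In particular $|\div_wZ|\le c\tau$.

Put $b:=2r^{-2}-\kappa r^{-1}$ and $m:=\Delta\varphi+a(K+f'/r)+b$. Then $e:=m-\div_wZ=b+O(\cE)$. Define
\[
\mathcal S:=-\mathcal Lv-\tau^2qv,\qquad\mathcal T:=\tau(2Z\cdot\D v+mv).
\]
By \eqref{eq:B}, $\mathcal S+\mathcal T=g+\tau ev$. Using $4\mathcal S\mathcal T\le(\mathcal S+\mathcal T)^2$ and \eqref{eq:sizes}, we get
\begin{equation}\label{eq:upper}
\frac1\tau\int w\,\mathcal S\mathcal T\le\frac1\tau\int wg^2+c\int w(\kappa^3+\cE)|v|_\tau^2 .
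\end{equation}
On the other hand, \eqref{eq:rellich} and integration by parts show that the left-hand side equals
\[
\int w\Big(2\D v\cdot DZ\,A\D v-(\partial_ZA)\D v\cdot\D v+eA\D v\cdot\D v+\tau^2(Z\cdot\D q-eq)v^2+vA\D v\cdot\D m\Big).
\]
By \eqref{eq:Z1}, the expression in parentheses is
\begin{equation}\label{eq:integrand}
\begin{split}
&(2D^2\varphi+bI)(\D v,\D v)+\tau^2(2D^2\varphi-bI)(\D\varphi,\D\varphi)\,v^2\\
&\qquad+vA\D v\cdot\D m+O(\cE)|v|_\tau^2 .
\end{split}
\end{equation}

\step{Step 3. Positivity.}
The eigenvalues of $D^2f$ are $r^{-2}$ in the radial direction and $-r^{-2}+\kappa/r$ in the other directions. Hence
\[
2D^2f+bI\ge\frac\kappa r\,I,\qquad(2D^2f-bI)(\D f,\D f)=\frac\kappa r\,(f')^2\ge\frac\kappa c .
\]
Replacing $\D f$ with $\D\varphi$ in the last expression changes it by $O(\kappa^2)$. Moreover,
\[
2H(\D\varphi,\D\varphi)\ge2\beta K(K+f'/r)^2|y|^2\ge\beta K^3|y|^2-c\kappa^2 .
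\]
So, for small $\kappa$, the first line of \eqref{eq:integrand} is at least
\[
\frac\kappa c\,|v|_\tau^2+2\beta K|\D_yv|^2+\beta\tau^2K^3|y|^2v^2 .
\]

Next, $m$ is the sum of a radial function with bounded gradient and of the function $K(n+a-(1-\beta)|y|^2/\varrho^2)$. The latter depends only on $y$, and its gradient is $O(K/\varrho)$. By \eqref{eq:hatA} and \eqref{eq:sizes},
\begin{align*}
|vA\D v\cdot\D m|&\le c|v||\D v|+\frac{cK}\varrho|v||\D_yv|+\frac{c\,\cE}\varrho|v||\D v|\\
&\le\beta K|\D_yv|^2+\frac{cK}{\varrho^2}\,v^2+c(\kappa^3+\cE)|v|_\tau^2 .
\end{align*}
The choice \eqref{eq:h} makes the middle term small, because
\[
\frac K{\varrho^2}=\frac{\tau^2K^3\varrho^2}{(\tau K\varrho^2)^2}\le\kappa\,\tau^2G .
\]
We combine these bounds with \eqref{eq:upper}. The terms $c\kappa^3|v|_\tau^2$ are absorbed by $\kappa|v|_\tau^2/c$, and $\cE\le\kappa G$. We obtain
\begin{equation}\label{eq:I}
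\mathcal I:=\int w\big(K|\D_yv|^2+\tau^2K^3|y|^2v^2\big)\le\frac c\tau\int wg^2+c\kappa\int wG|v|_\tau^2 .
\end{equation}

\step{Step 4. The bottom of the valley.}
Let $\ell:=\sqrt\kappa\,h$. Where $|y|\ge\ell$ we have $\kappa\varrho^2\le2|y|^2$, that is, $G\le2K^3|y|^2$. Where $|y|\le2\ell$, the functions $K$ and $G$ are comparable to constants, and $\tau^2G\ell^2\le cK$ by \eqref{eq:h}. Thus \eqref{eq:layer} gives
\[
\tau^2\int wGv^2\le c\,\mathcal I .
\]
To control the full gradient, choose $\psi=Gv$ in \eqref{eq:B}. Since $|\D G|\le c\tau G$ and $G\le\tau$, Young's inequality gives
\[
\int wG|\D v|^2\le c\tau^2\int wGv^2+\frac c\tau\int wg^2 .
\]
These two inequalities and \eqref{eq:I} prove \eqref{eq:L2}, if $\kappa_0$ is small.

\step{Step 5. Right-hand sides in divergence form.}
Let $v$ be as in the statement. Define $v_1\in X_0(\cR)$ by
\[
\int w(A\D v_1\cdot\D\psi+\tau^2v_1\psi)=\cB(v,\psi)\qquad\text{for all }\psi\in X_0(\cR).
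\]
Then $\|v_1\|_\tau\le c\|\cB(v,\cdot)\|_*$. Fix a radial function $\eta\in C_c^\infty(\cR)$ equal to $1$ near $\{1/3\le|z|\le5/2\}$. The field $A\D\eta$ is tangent, and $|\div_w(A\D\eta)|\le c\tau$. Hence
\[
\cB(v,\psi)=\cB(v,\eta\psi)=\int wA\D(\eta v_1)\cdot\D\psi+\int w\psi\big(2A\D\eta\cdot\D v_1+v_1\div_w(A\D\eta)+\tau^2\eta v_1\big).
\]
Comparing with \eqref{eq:B}, we find $\cB(v-\eta v_1,\psi)=\int wg\psi$ with $|g|\le c\tau|v_1|_\tau$. We apply \eqref{eq:L2} to $v-\eta v_1$, and use $G\le\tau$ for $\eta v_1$. This gives $\int wG|v|_\tau^2\le c\tau\|v_1\|_\tau^2$, and \eqref{eq:carleman} follows.
\end{proof}

\subsection{A three balls inequality with small loss}

\begin{pro}\label{P:high}
For a possibly smaller structural $\kappa_0$, let $\kappa\le\kappa_0$ and let $u\not\equiv0$ solve an $\e$-problem with $\e\le\kappa^8$. Then
\[
N(1/2)\le(1+c\kappa)\max\{N(1),\kappa^{-3}\}.
\]
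\end{pro}

\begin{proof}
Let $\tau\ge\kappa^{-3}$, and apply Lemma \ref{lem:normal} with $h$ given by \eqref{eq:h}. The map $\Theta$ moves points by at most $\kappa$. Choose a radial cut-off function $\chi$ with $|\D\chi|\le c/\kappa$, such that
\[
\chi=1\ \text{ on }\{\tfrac12-3\kappa\le|z|\le2-4\kappa\},\qquad\chi=0\ \text{ outside }\{\tfrac12-4\kappa\le|z|\le2-3\kappa\}.
\]
For $v:=e^{\tau\varphi}\chi\hat u$ we have
\[
\cB(v,\psi)=\hat\fa(\chi\hat u,e^{\tau\varphi}\psi)-\int wE\D(e^{-\tau\varphi}v)\cdot\D(e^{\tau\varphi}\psi)-\int_{\Sigma_0}Vv\psi .
\]
Since $\varphi=-\log|z|+O(\kappa)$, \eqref{eq:cut} and \eqref{eq:cacc} bound the first term by
\[
c\kappa^{-2}e^{c\kappa\tau}\,\Xi\,\|\psi\|_\tau,\qquad\Xi:=2^\tau M(1/2)+2^{-\tau}M(2).
\]
The other two terms are bounded by
\[
c\,\e h^\alpha\Big(\int_{\{|y|\le2h\}}w|v|_\tau^2\Big)^{1/2}\|\psi\|_\tau .
\]
For the potential, this follows from \eqref{eq:trace} with $\ell=1/\tau\le h$, applied to $\psi$ and to $v$ times a cut-off function in $|y|/h$. On $\{|y|\le2h\}$ we have
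\[
\tau\e^2h^{2\alpha}\le\kappa^{13}h^{2\alpha-1-\beta}\le c\kappa^6G .
\]
So these two terms are absorbed by the left-hand side of \eqref{eq:carleman}, and
\[
\int wG|v|_\tau^2\le c\tau\kappa^{-4}e^{c\kappa\tau}\,\Xi^2 .
\]
Restrict the integral to $\Theta(B_1\setminus B_{1/2})$, where $\chi=1$ and $\varphi\ge-c\kappa$. Since $\kappa\tau\ge\kappa^{-2}$, constants and powers of $1/\kappa$ can be included in $e^{c\kappa\tau}$. We get
\[
M(1)\le e^{c\kappa\tau}\big(2^\tau M(1/2)+2^{-\tau}M(2)\big).
\]
Now take $\tau=(1+c_1\kappa)\max\{N(1),\kappa^{-3}\}$, with $c_1$ structural and large. Then $e^{c\kappa\tau}2^{-\tau}M(2)\le M(1)/2$. Hence $M(1)\le2e^{c\kappa\tau}2^\tau M(1/2)$, which is the claim.
\end{proof}

\section{Doubling estimates for weak solutions}\label{s:doubling}

Proposition \ref{P:high} will be iterated until $\e$ is smaller than a negative power of the frequency. From that scale on, the following result applies.

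\begin{pro}\label{P:low}
There is a structural $c_0$ with the following property. Let $u\not\equiv0$ solve an $\e$-problem, and suppose that
\[
\tau_0\ge c_0,\qquad c_0\,\e\,\tau_0^d\le1,\qquad M(4)\le2^{\tau_0/2}M(1/2).
\]
Then $N(\rho)\le c\tau_0$ for all $\rho\le1/2$.
\end{pro}

\begin{proof}
By \eqref{eq:weyl} there is $\tau\in[\tau_0,2\tau_0]$ at distance at least $\tau^{1-d}/c$ from every $\gamma_j^+$. Put $t:=\log|z|$. For $v\in X$ with compact support in $\overline{B_2}\setminus\{0\}$ and a test function $\phi$, write
\[
v=e^{\tau t}f,\qquad\phi=e^{-(\tau+d_a-2)t}g .
\]
On the cylinder $\R\times S$ we use the norm $\|f\|^2:=\iint w_0(f_t^2+|\D_Sf|^2+\tau^2f^2)$.

Expand in the $\psi_j$ and take the Fourier transform in $t$. The model form $\int w_0\D v\cdot\D\phi$ becomes diagonal, with symbol
\[
m_j(\xi)=(\gamma_j^+-\tau-i\xi)(\tau+i\xi-\gamma_j^-).
\]
Since $\gamma_j^\pm=\pm\sqrt{\mu_j}+O(1)$, our choice of $\tau$ gives $|m_j(\xi)|\ge(\tau^2+\xi^2+\mu_j)/(c\tau^d)$. Multiplying the transform of $f$ by the phase of $m_j$, we find $g$ with
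\[
\|g\|=\|f\|,\qquad\int w_0\D v\cdot\D\phi\ge\frac{\|f\|^2}{c\tau^d}.
\]
The form $\fa(v,\phi)$ of the $\e$-problem differs from the model form by at most $c\e\|f\|\|g\|$. For the potential, this follows by applying \eqref{eq:trace} on each dyadic annulus, with $\ell$ comparable to its radius, and summing. Hence $\|f\|^2\le c\tau^d\,\fa(v,\phi)$ if $c_0$ is large.

Let $\rho\le1/4$ and take $v=\chi u$, where $\chi$ is a radial cut-off function equal to $1$ on $\{\rho\le|z|\le1\}$ and supported in $\{\rho/2\le|z|\le2\}$. By \eqref{eq:cut} and \eqref{eq:cacc},
\[
\|f\|\le c\tau^d\big((\rho/2)^{-\tau}M(2\rho)+M(4)\big).
\]
For $\rho\le r\le1$ we have $r^{-2\tau}M(r)^2\le\rho^{-2\tau}M(\rho)^2+\|f\|^2$, and therefore
\begin{equation}\label{eq:low}
r^{-\tau}M(r)\le c\tau^d\big((\rho/2)^{-\tau}M(2\rho)+M(4)\big).
\end{equation}
If $c_0$ is large, the hypothesis gives $2c\tau^dM(4)\le2^\tau M(1/2)$. Then \eqref{eq:low} with $r=1/2$ implies $M(4)\le(\rho/2)^{-\tau}M(2\rho)$. Finally, \eqref{eq:low} with $r=4\rho$ gives $M(4\rho)\le2c\tau^d8^\tau M(2\rho)$.
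\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:doubling}]
Fix a structural $r_1$ such that, for every $z_0\in\Sigma_0\cap B_{1/2}$ and $j\ge0$, the function $u_{z_0,2^{-j}r_1}$ solves an $\e_j$-problem with $\e_j:=2^{-\alpha j}\kappa_0^8$.

\step{Step 1. Iteration.}
Put $N_j:=N(z_0,2^{-j}r_1)$ and $\bar N:=\max\{N_0,c_1\}$, where $c_1\ge\kappa_0^{-3}$ is a large structural constant. Proposition \ref{P:high} with $\kappa_j:=\max\{2^{-\alpha j/8}\kappa_0,\bar N^{-1/3}\}$ gives
\[
N_{j+1}\le(1+c\kappa_j)\max\{N_j,\bar N\}.
\]
Let $J:=\lfloor\bar N^{1/3}\rfloor$. Then $\sum_{j\le J}\kappa_j\le c$, so $N_j\le c_2\bar N$ for $j\le J+1$, with $c_2$ independent of $c_1$.

If $c_1$ is large, $\tau_0:=6c_2\bar N$ satisfies $\tau_0\ge c_0$ and $c_0\e_J\tau_0^d\le1$. Also $N_{J-1}+N_J+N_{J+1}\le\tau_0/2$. So Proposition \ref{P:low} applies to $u_{z_0,2^{-J}r_1}$, and we conclude that
\begin{equation}\label{eq:Nj}
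N_j\le c\max\{N_0,1\}\qquad\text{for all }j\ge0 .
\end{equation}

\step{Step 2. The initial scale.}
Normalize $\int_{B_1}|y|^au^2=1$. For a ball $B\subset B_1$ put $\theta(B):=1-\log\int_B|y|^au^2\ge1$, so that $\theta(B_{1/2})=\cN$. Fix a structural $\rho$ such that $B_{4\rho}\subset r_1T_{z_0}B_1$ for all $z_0$. Then $N_0\le c\,\theta(B_{4\rho}(z_0))$, and \eqref{eq:Nj}, used for finitely many $j$, gives
\[
\theta(B_\rho(z_0))\le c\,\theta(B_{4\rho}(z_0))\qquad(z_0\in\Sigma_0\cap B_{1/2}).
\]
The interior three balls inequality gives the same bound for balls of fixed radius well inside $B_1\cap\Omega$.

Cover $B_{1/2}$ by a structural number of balls of these two types. One of them satisfies $\theta\le c\cN$. It is joined to $B_\rho(z_0)$ by a chain of bounded length, so $\theta(B_\rho(z_0))\le c\cN$ for every $z_0$. This proves \eqref{eq:doubling} for $r\ge\rho$, and it shows that $N_0\le c\cN$. For $r<\rho$, \eqref{eq:doubling} follows from \eqref{eq:Nj}, because balls are comparable to the ellipsoids $rT_{z_0}B_1$.
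\end{proof}

\section{Blow-up limits, nodal and singular sets}\label{s:blowup}

\begin{proof}[Proof of Theorem \ref{teo:tangent}]
We replace $u$ with $u_{z_0,r_1}$, and allow the constants $C$ to depend on $u$. Suppose that $M_u(r)\le Cr^\mu$ for $r\le1$. This holds at least for $\mu=-d_a/2$. Put $\mu':=\mu+\alpha/2$, let $\mathcal P$ be the span of the $P_j$ with $\gamma_j<\mu'$, and set
\[
e(r):=\min_{P\in\mathcal P}M_{u-P}(r).
\]
By Lemma \ref{lem:approx}, for small $r$ there is a model solution $U$ with $M_{u-U}(r)\le Cr^{\mu+\alpha}$. By \eqref{eq:parseval}, the corresponding minimum for $U$ decreases by at least the factor $2^{-\mu'}$ when $r$ is halved. Hence $e(r/2)\le2^{-\mu'}e(r)+Cr^{\mu+\alpha}$, and so $e(r)\le Cr^{\mu'}$.

The coefficients of $P_j$ in the minimizers at the scales $r$ and $r/2$ differ by at most $Cr^{\mu'-\gamma_j}$. They therefore converge, and there is $P\in\mathcal P$ with $M_{u-P}(r)\le Cr^{\mu'}$.

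If $P=0$, we repeat the argument with $\mu'$ in place of $\mu$. By Theorem \ref{teo:doubling}, $M_u(r)$ is bounded below by a power of $r$, so after finitely many steps $P\ne0$. Its homogeneous component of lowest degree, written in the original variables, is the required solution.
\end{proof}

For the measure estimates we use the following interior result of Naber and Valtorta \cite{NV17}; see also \cite{HS89} for nodal sets. Let $v\not\equiv0$ solve $\div(A\D v)=0$ in $B_2$, with $A$ Lipschitz and uniformly elliptic, and suppose that $\int_{B_2}v^2\le C_0\int_{B_1}v^2$. Then
\begin{equation}\label{eq:NV}
\mathcal H^{d-1}(\{v=0\}\cap B_1)+\mathcal H^{d-2}(\{v=|\D v|=0\}\cap B_1)\le C,
\end{equation}
where $C$ depends only on $d$, $C_0$ and the bounds for $A$.

\begin{proof}[Proof of Theorem \ref{teo:sets}]
Here $C$ depends on the structural data and on an upper bound for $\cN$.

\step{Step 1. Whitney regions.}
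Let $\bar z=(\bar x,\bar y)\in B_{1/4}\cap\Omega$. Translate, rescale and normalize so that $\bar x=0$, $|\bar y|=1$ and $\int_{B_2}|y|^au^2=1$. By Theorem \ref{teo:doubling}, \eqref{eq:layer} and \eqref{eq:cacc}, for $\ell\le1/2$,
\[
\frac1C\le\int_{B_{1/2}}|y|^au^2\le c\int_{B_1\cap\{|y|>\ell\}}|y|^au^2+c\,\ell^2 .
\]
Choose $\ell$ small to absorb the last term. Interior propagation of smallness then gives $\int_{B_{1/8}(\bar z)}u^2\ge1/C$, so \eqref{eq:NV} applies in $B_{1/4}(\bar z)$.

For a dyadic cube $Q\subset\Sigma_0$ of side $r$, let $W_Q:=\{x\in Q,\ r\le|y|\le2r\}\cap B_{1/4}$. We have shown that
\[
\mathcal H^{d-m}(\cZ_m\cap W_Q)\le Cr^{d-m}=Cr^{n-m}|Q| .
\]
If $n>m$, summing over $Q$ completes the proof. If $n=m$, call $Q$ \emph{bad} when $W_Q$ meets $\cZ_m$. It remains to prove that $\sum_{Q\text{ bad}}|Q|\le C$.

\step{Step 2. Total variation of the frequency.}
Write $N(x,r)$ for $N((x,0),r)$. Theorem \ref{teo:doubling} gives $|N(x,r)|\le C$. Together with Lemmas \ref{lem:model} and \ref{lem:approx}, it also gives $N(x,r/2)\le N(x,r)+Cr^\alpha$ for $r\le r_2:=1/C$. Therefore
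\begin{equation}\label{eq:TV}
\sum_{2^{-j}\le r_2}|N(x,2^{-j})-N(x,2^{-j-1})|\le C\qquad(|x|<1/2).
\end{equation}

\step{Step 3. The frequency varies on bad cubes.}
We claim that every bad cube of side $r\le1/C$ satisfies
\begin{equation}\label{eq:bad}
\int_Q|N(x,r)-N(x,r/2)|\,dx\ge|Q|/C .
\end{equation}
Suppose not. Then there are solutions, with uniform bounds on the data and on $\cN$, and bad cubes with sides tending to zero, on which the mean of the integrand tends to zero. Rescale each cube to the unit cube $Q_0$, and normalize the solutions in $L^2(B_1,|y|^a)$.

By Theorem \ref{teo:doubling}, \eqref{eq:cacc}, Lemma \ref{lem:basic} and interior estimates, a subsequence converges in $L^2_{\rm loc}(|y|^a)$ and in $C^1_{\rm loc}(\Omega)$. The limit is an entire solution $U\not\equiv0$, with constant matrix and $V=0$. It has a zero in $\Omega$ if $m=1$, and a singular point in $\Omega$ if $m=2$. Moreover, $N_U(x,1)=N_U(x,1/2)$ for all $x\in Q_0$.

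By Lemma \ref{lem:model}, $U$ is homogeneous about every point of $Q_0$. The degree is the same at all these points, because it is the growth rate of $U$ at infinity. Subtracting the Euler identities, we get $\D_xU=0$. After a linear change of variables, $U=|y|^\gamma g(y/|y|)$.

If $n=m=1$, then $g$ is a nonzero constant, so $U$ has no zeros in $\Omega$. If $n=m=2$, then $g$ is a nonzero solution of a regular linear second order equation on the circle. Thus $g$ and $g'$ have no common zero, and $U$ has no singular points in $\Omega$. In both cases we have a contradiction.

Summing \eqref{eq:bad} over the small bad cubes and using \eqref{eq:TV} completes the proof.
\end{proof}

\section{Unique continuation on curved manifolds}\label{s:curved}

We flatten $\Gamma$ with a regularized normal frame, an idea taken from \cite{DFM19}.

\begin{proof}[Proof of Corollary \ref{cor:curved}]
Let $\mathbf n(x)$ be a linear isometry from $\R^n$ onto the normal space of $\Gamma$ at $\pi(x):=(x,\Phi(x))$. We choose it with $C^{0,\alpha}$ dependence on $x$, and pointing upwards if $n=1$. Let $\pi_t$ and $\mathbf n_t$ be the mollifications of $\pi$ and $\mathbf n$ at scale $t$, with an even kernel, and define
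\[
\Psi(x,y):=\pi_{|y|}(x)+\mathbf n_{|y|}(x)\,y .
\]
The usual estimates for mollifiers give
\begin{equation}\label{eq:Psi}
D\Psi=\big(D\pi(x),\mathbf n(x)\big)+O(|y|^\alpha),\qquad|D^2\Psi|\le c|y|^{\alpha-1}.
\end{equation}
So $\Psi$ is a $C^{1,\alpha}$ diffeomorphism on a ball $B_{R_1}$ of structural radius, and it maps $\Sigma_0$ to $\Gamma$.

Let $\zeta$ be a point of $\Gamma$ nearest to $\Psi(x,y)$. Then $|\zeta-\pi(x)|\le c|y|$, and $\zeta-\pi(x)$ is tangent to $\Gamma$ at $\pi(x)$ up to an error $O(|y|^{1+\alpha})$. The vector $\Psi(x,y)-\zeta$ is normal at $\zeta$, and the tangent planes at $\zeta$ and $\pi(x)$ differ by $O(|y|^\alpha)$. It follows that
\[
\Psi(x,y)-\zeta=\mathbf n(x)y+O(|y|^{1+\alpha}).
\]
With \eqref{eq:Psi}, this gives $\D(\delta\circ\Psi)=(0,y/|y|)+O(|y|^\alpha)$ almost everywhere. Hence $\tilde\delta:=(\delta\circ\Psi)/|y|$ satisfies
\[
|\tilde\delta-1|\le c|y|^\alpha,\qquad|\D\tilde\delta|\le c|y|^{\alpha-1}.
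\]

The function $u\circ\Psi$ therefore solves \eqref{eq:1} in $B_{R_1}$, with the matrix
\[
\tilde\delta^a\,|\det D\Psi|\,D\Psi^{-1}(A\circ\Psi)(D\Psi^{-1})^t,
\]
which satisfies \eqref{eq:A} with structural constants. The new potential is $V\circ\pi$ times the area element of $\Gamma$. After a dilation, Theorems \ref{teo:doubling}, \ref{teo:tangent} and \ref{teo:sets} apply. Since $\Psi$ is bi-Lipschitz, the conclusions follow with $R$ a small multiple of $R_1$.
\end{proof}

\begin{oss}\label{rem:DFM}
Suppose that $\Gamma$ is also Ahlfors regular. For $\vartheta>0$, consider the regularized distance of \cite{DFM19},
\[
D_\vartheta(z):=\Big(\int_\Gamma|z-\zeta|^{-k-\vartheta}\,d\mathcal H^k(\zeta)\Big)^{-1/\vartheta}.
\]
Compare this integral, and its gradient, with those over the tangent plane at a point nearest to $z$. At distance $t$ from that point, the integrands differ by a relative error $O(t^\alpha)$. With $\alpha':=\min\{\alpha,\vartheta/2\}$, we get locally
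\[
D_\vartheta/\delta=c_\vartheta+O(\delta^{\alpha'}),\qquad|\D(D_\vartheta/\delta)|\le c\,\delta^{\alpha'-1}.
\]
So the factor $(D_\vartheta/\delta)^a$ can be included in $A$, and Corollary \ref{cor:curved} covers the operators $-\div(D_\vartheta^{1-n}\D)$.
\end{oss}

\begin{proof}[Proof of Corollary \ref{cor:trace}]
(i) Suppose that $u\not\equiv0$ in $B_R$. After flattening, let $P$ be the $\gamma$-homogeneous solution given by Theorem \ref{teo:tangent} at a boundary point $z_0$. A linear change of variables makes $P$ a solution of the model problem.

We claim that the trace of $P$ is a nonzero polynomial. As in \cite{Fio24}, difference quotients and \eqref{eq:cacc} show that the derivatives of $P$ in $x$ are again homogeneous solutions. By Lemma \ref{lem:model} there are no nonzero solutions of negative degree, so $P$ is a polynomial in $x$. A nonzero $x$-derivative of maximal order is a solution depending on $y$ alone, and by the conormal condition it is a nonzero constant. The claim follows.

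The functions $r^{-\gamma}u(z_0+r\,\cdot)$ converge to $P$ in $L^2_{\rm loc}(|y|^a)$, and they are locally bounded in $X$ by \eqref{eq:cacc}. Their traces are thus locally bounded in $H^{s/2}$, and they converge in $L^2_{\rm loc}(\Sigma_0)$ to the trace of $P$. Hence the trace of $u$ vanishes at $z_0$ to order exactly $\gamma$. Since a nonzero polynomial is nonzero almost everywhere, $z_0$ is not a density point of the zero set of the trace. As $z_0$ is arbitrary, that set has measure zero.

(ii) The Caffarelli--Silvestre extension $u$ of $f$ \cite{CS07} is a weak solution to \eqref{eq:1} in half-balls over $O$. Here $n=1$, $a=1-2\sigma$, $A=I$, and condition (N) holds with a constant multiple of $V$. Since $s=2\sigma$, \eqref{eq:V} holds for small $\alpha$. By (i), $u$ vanishes in a half-ball. It is real analytic in $\{y>0\}$, so $u\equiv0$ and $f\equiv0$.
\end{proof}

\end{document}
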